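\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\V}{\mathrm{Var}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathrm{Prob}}

\title[Large deviations of the variance of primes in progressions]{Large deviations of the variance of primes in arithmetic progressions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiorilli modelled the variance of the primes in arithmetic progressions modulo $q$ by a random variable $H_q$, and proved under GRH that its large deviations satisfy upper and lower bounds of Gaussian type. We give a short proof of both bounds in the full range. The lower bound comes from a linear change of measure, which is available because $H_q$ is a sum of independent nonnegative terms. The only information needed about Dirichlet $L$-functions is three textbook formulas.
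\end{abstract}
\maketitle

\section{Introduction}

The irregularity of the primes in the reduced classes modulo $q$ is measured by the variance
$$ V(x;q):= \sum_{\substack{a\bmod q \\ (a,q)=1}} \left| \psi(x;q,a)-\frac {\psi(x,\chi_0)}{\phi(q)} \right|^2.$$
Montgomery \cite{M} and Hooley \cite{Ho1} evaluated its average over large moduli, sharpening the upper bound of Barban, Davenport and Halberstam. For a single modulus, Hooley \cite{Ho2} predicted that $V(x;q)\sim x\log q$, without specifying a range. Friedlander and Goldston \cite{FG} obtained this for $x^{\frac12+\epsilon}\leq q\leq x$ from the Generalized Riemann Hypothesis (GRH) and a strong form of the prime pair conjecture.

Fiorilli \cite{Fi} conjectured that the asymptotic persists down to $q=(\log\log x)^{1+\delta}$. Fiorilli and Martin \cite{FiMa2} later showed that it can fail when $q\asymp\log\log x$, and de la Bret\`eche and Fiorilli \cite{BF} extended the conjecture to higher moments.

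\subsection{The random variable $H_q$ and its large deviations}
Fiorilli's conjecture rests on a random variable $H_q$, which we recall in Definition \ref{def H}. Under GRH and a linear independence hypothesis on the zeros, its law is the limiting logarithmic distribution of $\phi(q)V(x;q)/x$. Our purpose is to give a simpler proof of the main result of \cite{Fi}, which is Theorem 1.4 there.

\begin{theorem}[Fiorilli]
\label{main}
Assume GRH. There are absolute constants $\epsilon_0,c_1,c_2>0$ such that, for all sufficiently large $q$ and all $\epsilon$ with $(\log\log q)^2/\log q\leq\epsilon<\epsilon_0$,
$$
\frac 14 \exp( -c_1 \epsilon^2 \phi(q) )  \leq \P\big[|H_q-\phi(q)\log q| > \epsilon \phi(q) \log q\big] \leq 2\exp(- c_2\epsilon^2 \phi(q) ).
$$
\end{theorem}

\subsection{Method of proof and earlier work}
The only earlier proof that we know is the one in \cite{Fi}. As there, we view $H_q$ as a sum of independent terms $|Y_\chi|^2$ and obtain the upper bound by Bernstein's method. The simplifications are the following.

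\emph{The lower bound.} In \cite{Fi} the moment-generating function of $H_q$ is estimated from both sides and inserted in the Paley--Zygmund inequality; see \cite{ZZ} for a general form of that argument. We instead weight the probability space by a product $\prod_j(1+tW_j)$, where the $W_j$ are the centered summands. This weight is nonnegative because each $W_j$ is bounded below. Both its second moment and its effect on the mean are given by exact formulas, so nothing has to be expanded. Changing measure to bound a tail from below is Cram\'er's idea \cite{Cr}; here his exponential weight is replaced by a product of Riesz type.

\emph{The moments.} The moments of $|Y_\chi|^2$ are bounded in \cite{Fi} through products of Bessel functions, Cauchy's formula and Stirling's formula. We use the classical Khintchine inequality for Steinhaus sums (see \cite{Pe}), whose proof for even exponents takes one line.

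\emph{The variance.} A lower bound of the right order is enough, and we get it by counting zeros in two disjoint ranges. This removes the need for Selberg's bound on multiplicities, Littlewood's bound on $L'/L(1,\chi)$, and the asymptotic for the mean square of the logarithm of the conductor.

\emph{The mean.} Possible zeros at $s=\frac12$ are handled in \cite{Fi} by the one-level density theorem of \cite{FiMi}. We average $L'/L(s,\chi)$ over $\chi$, as is done at $s=1$ in \cite[Lemma 3.2]{Fi}, but allow $s$ to approach $\frac12$. One estimate then gives both the main term and, by the usual positivity argument, a sufficient bound for the central zeros.

No result from the papers just mentioned is assumed below.

\section{The random variables and the zeros}

From now on we assume GRH and take $q$ sufficiently large. All implied constants are absolute. A character $\chi\bmod q$ is induced by a primitive character $\chi^*$ of conductor $q^*$. When $\chi\neq\chi_0$ is understood, $\gamma$ runs over the distinct ordinates of the nontrivial zeros of $L(s,\chi)$, and $m_\gamma$ is the order of vanishing at $\frac12+i\gamma$. Let $C(q)$ consist of one character from each set $\{\chi,\overline\chi\}$ with $\chi\neq\chi_0$.

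\begin{definition}[{\cite[Definition 2.1]{Fi}}]
\label{def H}
For $\chi\in C(q)$, let $I_\chi$ be the set of ordinates $\gamma>0$ if $\chi$ is real, and the set of ordinates $\gamma\neq0$ if $\chi$ is complex. To the pairs $(\chi,\gamma)$ with $\gamma\in I_\chi$ attach independent random variables $Z_\gamma=Z_{\chi,\gamma}$, uniform on the unit circle. Put
$$ a_\gamma:=\sqrt{\frac{m_\gamma}{\frac14+\gamma^2}},\qquad S_\chi:=\sum_{\gamma\in I_\chi}a_\gamma Z_\gamma,\qquad
Y_\chi:=\begin{cases} 2\Re (S_\chi) &\text{if $\chi$ is real,}\\ \sqrt2\,S_\chi &\text{if $\chi$ is complex,}\end{cases}$$
and set $H_q:=\sum_{\chi\in C(q)}|Y_\chi|^2$.
\end{definition}

We use three standard facts about a character $\chi\neq\chi_0$. The first is the Riemann--von Mangoldt formula \cite[Chapter 16]{Da}:
\begin{equation}
\label{RvM}
\sum_{|\gamma|\leq T}m_\gamma=\frac T\pi\log\frac{q^*T}{2\pi e}+O(\log (q^*T))\qquad(T\geq2).
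\end{equation}
The second comes from the Hadamard product, on taking the real part of its logarithmic derivative \cite[Chapter 12]{Da}. With the contribution of the gamma factor absorbed in the error term, it reads
\begin{equation}
\label{Hadamard}
\sum_\gamma\frac{2u\,m_\gamma}{u^2+\gamma^2}=\log q^*+2\Re\frac{L'}{L}\big(\tfrac12+u,\chi^*\big)+O(1)\qquad(0<u\leq\tfrac12).
\end{equation}
The third is the prime number theorem under GRH \cite[Chapter 20]{Da}:
\begin{equation}
\label{PNT}
\psi(x,\chi):=\sum_{n\leq x}\Lambda(n)\chi(n)\ll x^{\frac12}(\log x)^2\qquad(x\geq q).
\end{equation}
We also use the elementary bounds $\psi(x)\ll x$, $\phi(q)\gg\sqrt q$ and $\sum_{p\mid q}(\log p)/p\ll\log\log q$.

By \eqref{RvM} and partial summation, there is an absolute constant $K\geq1$ such that
\begin{equation}
\label{K}
4\sum_{\gamma\in I_\chi}a_\gamma^2\leq K\log q\qquad(\chi\in C(q)).
\end{equation}
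In particular the series $S_\chi$ converges almost surely and in $L^2$.

\section{The mean and variance of $H_q$}

We first show that conductors are large on average, by the double counting used in \cite[Proposition 3.3]{FiMa}.

\begin{lemma}
\label{conductors}
We have $\sum_{\chi\neq\chi_0}\log q^*=\phi(q)\big(\log q+O(\log\log q)\big)$.
\end{lemma}

\begin{proof}
Write $\log(q/q^*)=\sum_{d\mid q/q^*}\Lambda(d)$. For $d\mid q$, the number of characters with $q^*\mid q/d$ is $\phi(q/d)\leq\phi(q)/\phi(d)$. Hence
$$0\leq\frac1{\phi(q)}\sum_{\chi\bmod q}\log\frac q{q^*}\leq\sum_{d\mid q}\frac{\Lambda(d)}{\phi(d)}\ll\sum_{p\mid q}\frac{\log p}p\ll\log\log q.$$
Since $\chi_0$ has conductor $1$, this is the claim.
\end{proof}

\begin{lemma}
\label{mean}
We have $\E[H_q]=\phi(q)\big(\log q+O(\log\log q)\big)$.
\end{lemma}

\begin{proof}
Put
$$F(u):=\frac1{\phi(q)}\sum_{\chi\neq\chi_0}\sum_\gamma\frac{2u\,m_\gamma}{u^2+\gamma^2},\qquad z:=\frac1{\phi(q)}\sum_{\chi\neq\chi_0}\operatorname{ord}_{s=\frac12}L(s,\chi).$$
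Whether $\chi$ is real or complex, $\E[|Y_\chi|^2]=2\sum_{\gamma\in I_\chi}a_\gamma^2$. The ordinates for $\overline\chi$ are the negatives of those for $\chi$, so
\begin{equation}
\label{mean formula}
\E[H_q]=\phi(q)\big(F(\tfrac12)-4z\big).
\end{equation}

Let $\ell:=\log q$ and $u_0:=3(\log\ell)/\ell$, and suppose that $u_0\leq u\leq\frac12$. By orthogonality,
$$D(x):=\frac1{\phi(q)}\sum_{\chi\neq\chi_0}\psi(x,\chi)=\psi(x;q,1)-\frac{\psi(x,\chi_0)}{\phi(q)}.$$
For $x\leq q$ we have $\psi(x;q,1)=0$, and thus $D(x)\ll x/\phi(q)$. For $x>q$, \eqref{PNT} gives $D(x)\ll x^{\frac12}(\log x)^2$. It also shows that the identity $-L'/L(s,\chi)=s\int_1^\infty\psi(x,\chi)x^{-s-1}dx$ extends to $\Re(s)>\frac12$. Therefore
$$\bigg|\frac1{\phi(q)}\sum_{\chi\neq\chi_0}\frac{L'}L\big(\tfrac12+u,\chi\big)\bigg|\leq\int_1^\infty\frac{|D(x)|}{x^{\frac32+u}}\,dx\ll\frac{\sqrt q}{\phi(q)}+e^{-u\ell}\Big(\frac{\ell^2}u+\frac{2\ell}{u^2}+\frac2{u^3}\Big)\ll1,$$
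because $e^{-u\ell}\leq\ell^{-3}$ and $1/u\leq\ell$. The functions $L(s,\chi)$ and $L(s,\chi^*)$ differ only by Euler factors at primes dividing $q$. Averaging \eqref{Hadamard} and using Lemma \ref{conductors}, we therefore get
$$F(u)=\log q+O\bigg(\log\log q+\sum_{p\mid q}\frac{\log p}{p^{\frac12+u}}\bigg)\qquad(u_0\leq u\leq\tfrac12).$$

At the two endpoints this gives $F(\frac12)=\log q+O(\log\log q)$ and $F(u_0)\ll\log q$. All terms of $F(u_0)$ are nonnegative, and those with $\gamma=0$ add up to $2z/u_0$. Hence $z\ll u_0\log q\ll\log\log q$, and the lemma follows from \eqref{mean formula}.
\end{proof}

\begin{lemma}
\label{moments}
For $\chi\in C(q)$ and every integer $k\geq1$ we have $\E[|Y_\chi|^{2k}]\leq k!\,(K\log q)^k$. Moreover, $\V[H_q]\gg\phi(q)(\log q)^2$.
\end{lemma}

\begin{proof}
Distinct monomials $\prod Z_\gamma^{\nu_\gamma}$ with $\nu_\gamma\in\mathbb Z$ are orthonormal, and a multinomial coefficient $\binom k\nu=k!/\prod\nu_\gamma!$ is at most $k!$. So for sums over any finite subset of $I_\chi$,
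$$\E\Big[\Big|\sum_\gamma a_\gamma Z_\gamma\Big|^{2k}\Big]=\sum_{\substack{\nu_\gamma\geq0\\ \sum\nu_\gamma=k}}\binom k\nu^2\prod_\gamma a_\gamma^{2\nu_\gamma}\leq k!\Big(\sum_\gamma a_\gamma^2\Big)^k.$$
It follows that $S_\chi$ converges in every $L^{2k}$ and satisfies the same bound. Since $|Y_\chi|\leq2|S_\chi|$, the first claim follows from \eqref{K}.

Next, $|Y_\chi|^2$ equals $2|S_\chi|^2$ or $2|S_\chi|^2+S_\chi^2+\overline{S_\chi}^{\,2}$. In both cases the monomial $Z_\gamma Z_{\gamma'}^{-1}$ with $\gamma\neq\gamma'$ has coefficient $2a_\gamma a_{\gamma'}$. By orthonormality,
\begin{equation}
\label{off diagonal}
\V[|Y_\chi|^2]\geq4\sum_{\substack{\gamma,\gamma'\in I_\chi\\ \gamma\neq\gamma'}}a_\gamma^2a_{\gamma'}^2.
\end{equation}
Fix a large absolute constant $T$. By \eqref{RvM}, each of the ranges $T<|\gamma|\leq2T$ and $2T<|\gamma|\leq3T$ contains at least
$$\frac T\pi\log\frac{q^*T}{2\pi}-O(\log(q^*T))\geq\log q^*$$
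zeros, counted with multiplicity, and at least half of these have their ordinate in $I_\chi$. Each range thus contributes $\gg\log q^*$ to $\sum_{\gamma\in I_\chi}a_\gamma^2$. Taking $\gamma$ in the first range and $\gamma'$ in the second, we see from \eqref{off diagonal} that $\V[|Y_\chi|^2]\gg(\log q^*)^2$. Since $\chi$ and $\overline\chi$ have the same conductor, independence, the Cauchy--Schwarz inequality and Lemma \ref{conductors} give
\[\V[H_q]\gg\sum_{\chi\neq\chi_0}(\log q^*)^2\geq\frac1{\phi(q)}\Big(\sum_{\chi\neq\chi_0}\log q^*\Big)^2\gg\phi(q)(\log q)^2.\qedhere\]
\end{proof}

\section{The tails of $H_q$}

Both bounds in Theorem \ref{main} come from the following lemma. Its first half is a form of Bernstein's inequality.

\begin{lemma}
\label{tails}
Let $(X_j)$ be a family of at most $n$ independent nonnegative random variables with $\E[X_j^k]\leq k!$ for all integers $k\geq1$. Put $W_j:=X_j-\E[X_j]$, $W:=\sum_jW_j$ and $\sigma^2:=\V[W]$. Then
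\begin{align}
\P[|W|>x]&\leq2\exp\big(-x^2/(8n)\big) &&(0\leq x\leq2n),\label{upper}\\
\P[W>x]&\geq\tfrac14\exp\big(-4x^2/\sigma^2\big) &&(4\sqrt n\leq x\leq\sigma^2/2).\label{lower}
\end{align}
\end{lemma}

\begin{proof}
For $|t|\leq\frac12$,
$$\E[e^{tX_j}]\leq1+t\E[X_j]+\sum_{k\geq2}|t|^k\leq\exp\big(t\E[X_j]+2t^2\big),$$
so $\E[e^{tW}]\leq e^{2nt^2}$. Markov's inequality with $t=\pm x/(4n)$ gives \eqref{upper}.

For \eqref{lower}, take $t:=2x/\sigma^2\in(0,1]$ and
$$R:=\prod_j(1+tW_j).$$
Since $W_j\geq-\E[X_j]\geq-1$, each factor is nonnegative, and it has mean one. Thus $Q[A]:=\E[R\,\mathbf 1_A]$ is a probability measure. Because $R$ is a product, the $X_j$ remain independent under $Q$, with $\E_Q[f(X_j)]=\E[(1+tW_j)f(X_j)]$. Using $tW_j\leq X_j$, we find that
$$\E_Q[W]=t\sigma^2=2x,\qquad \V_Q[W]\leq\sum_j\E_Q[X_j^2]\leq\sum_j\E[X_j^2+X_j^3]\leq8n.$$
By Chebyshev's inequality, $Q[W>x]\geq1-8n/x^2\geq\frac12$. The Cauchy--Schwarz inequality now yields
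$$\frac14\leq\E[R\,\mathbf 1_{W>x}]^2\leq\E[R^2]\,\P[W>x].$$
Finally, $\E[R^2]=\prod_j\big(1+t^2\E[W_j^2]\big)\leq\exp(t^2\sigma^2)=\exp(4x^2/\sigma^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{moments}, we may apply Lemma \ref{tails} to the variables $|Y_\chi|^2/(K\log q)$, $\chi\in C(q)$, with
$$n=\phi(q),\qquad W=\frac{H_q-\E[H_q]}{K\log q},\qquad\sigma^2\geq\eta n,$$
where $\eta>0$ is absolute. Set $\epsilon_0:=\min(1,\eta K/4)$. Since $\epsilon\log q\geq(\log\log q)^2$ and $q$ is large, Lemma \ref{mean} gives $|\E[H_q]-n\log q|\leq\frac12\epsilon n\log q$. Consequently
$$\P\Big[W>\frac{2\epsilon n}K\Big]\leq\P\big[|H_q-n\log q|>\epsilon n\log q\big]\leq\P\Big[|W|>\frac{\epsilon n}{2K}\Big].$$
By \eqref{upper}, the right-hand side is at most $2\exp(-c_2\epsilon^2n)$ with $c_2=1/(32K^2)$.

On the left-hand side, $x:=2\epsilon n/K$ is at most $\sigma^2/2$ by the choice of $\epsilon_0$. It is at least $4\sqrt n$ for large $q$, because $\epsilon\sqrt n\gg q^{\frac14}/\log q$. By \eqref{lower}, the left-hand side is therefore at least $\frac14\exp(-c_1\epsilon^2n)$ with $c_1=16/(\eta K^2)$.
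\end{proof}

\section{Concluding remarks}

The last proof applies unchanged when $A\log\log q/\log q\leq\epsilon<\epsilon_0$, for a large absolute constant $A$. If deviations are measured from $\E[H_q]$ instead of $\phi(q)\log q$, then Lemma \ref{mean} is not needed. In that case Lemma \ref{tails} with $x=\epsilon\phi(q)/K$ gives both bounds in the range $4K\phi(q)^{-\frac12}\leq\epsilon<\epsilon_0$, and of the three formulas in Section 2 only \eqref{RvM} is used.

Fiorilli also proves that $\V[H_q]\sim2\phi(q)(\log q)^2$ and, assuming $L(\frac12,\chi)\neq0$, determines the secondary term of $\E[H_q]$. These finer statements are not needed for Theorem \ref{main}, and we have not reproved them.

\end{document}
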